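\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\ovr}{\overline{r}}
\newcommand{\bze}{\boldsymbol{0}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Truncated actions and complete positivity]{Truncated actions and completely positive maps on arbitrary Coxeter groups}
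\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F55, 43A35, 46L07, 47A20, 20C08}
\keywords{Coxeter groups; braid relations; truncated actions; completely positive maps; unitary dilations; Varchenko determinant}

\begin{abstract}
We prove that self-adjoint contractions satisfying the braid relations of an arbitrary Coxeter group define a completely positive map on that group. This answers a question left open by Bo\.zejko and Speicher in 1994. The proof couples the given operators with a truncated action of the group, which preserves the braid relations and makes all Poincar\'e sums finite. We also obtain a uniform lower bound for strict contractions, the relations of the associated unitary dilation, and a product formula for the Gram determinants.
\end{abstract}

\maketitle

\section{Introduction}

\head{1.} For $-1\leq q\leq 1$, the function $w\mapsto q^{\ell(w)}$, where $\ell$ is the length, is positive definite on the symmetric group. The Fock representation of the $q$-commutation relations rests on this fact \cite{BS0,Za}. M.~Bo\.zejko and R.~Speicher discovered its operator version \cite{BS}. Let $(W,S)$ be a Coxeter system, and let $T_s$, $s\in S$, be self-adjoint contractions of a Hilbert space $\cH$ which satisfy the braid relations. No quadratic relation is imposed. For a reduced expression $w=s_1\cdots s_k$, set $T_w:=T_{s_1}\cdots T_{s_k}$. They proved that, if $W$ is finite, the map $w\mapsto T_w$ is completely positive. This means that
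\begin{equation}\label{cp}
\sum_{u,v\in W}\langle T_{u^{-1}v}\,h_v,h_u\rangle\geq0
\end{equation}
for every finitely supported family of vectors $h_u\in\cH$. Their theorem provides the scalar product of the Fock spaces twisted by a Yang--Baxter operator.

\head{2.} The paper \cite{BS} also covers the amenable Coxeter groups, and it leaves open whether (\ref{cp}) holds for every Coxeter group. Two other cases are known. If the $T_s$ are scalars, positivity holds for all $W$. This goes back to Bo\.zejko, Januszkiewicz and Spatzier \cite{BJS} (see also \cite{BGM}), and it comes from writing $T_w$ as a product of commuting factors, one for each wall. If $W$ is right-angled, positivity follows from the theorems on free products and graph products of completely positive maps \cite{Bo,Boc,At}. To our knowledge, the question has remained open for non-commuting operators on the other groups, for example on the hyperbolic triangle groups. A related subject, the forms induced by Hecke algebra modules on thick buildings, is studied in \cite{CLT}.

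The argument of \cite{BS} goes through the Poincar\'e sum $\sum_{w\in W}T_w$. When $W$ has exponential growth, this series need not converge, even for strict contractions.

\head{3.} The goal of this paper is to prove (\ref{cp}) for every Coxeter system (Theorem \ref{thm-cp}). Equivalently, there is a unitary representation $U$ of $W$, on a Hilbert space containing $\cH$, such that every $T_w$ is the compression of $U_w$ to $\cH$. The hypotheses on the $T_s$ are necessary for this.

If $S$ is finite and $\|T_s\|\leq r<1$ for all $s$, we show moreover that the left hand side of (\ref{cp}) is at least $c\sum_u\|h_u\|^2$. The constant $c>0$ is explicit and does not depend on the support of the family $(h_u)$.

\head{4.} Our tool is the truncated action, which L.~Poulain d'Andecy introduced in order to construct seminormal representations of Hecke algebras \cite{PdA}. There, a simple reflection is replaced by zero whenever the value of a character on the corresponding root is $q^{\pm2}$. The resulting operators no longer square to the identity, but they still satisfy the braid relations. The reason is that the set of roots met along a reduced expression depends only on the group element.

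This reason is valid for any Coxeter group and any set of forbidden walls. We forbid all walls but finitely many (Section \ref{sec-trunc}), so that the truncated orbit $\oO$ of the identity is finite. We then take the tensor product of the truncated operators with the $T_s$. This is a new family of self-adjoint contractions satisfying the braid relations. Its Poincar\'e sum has only finitely many non-zero terms, and it equals the matrix $(T_{u^{-1}v})_{u,v\in\oO}$. At this point the induction and the deformation argument of \cite{BS} can be applied (Section \ref{sec-pos}). The orbits $\oO$ exhaust $W$, and the theorem follows.

\head{5.} The same operators give more precise information. In Section \ref{sec-dil} we determine the linear relations between the vectors $U_wh$, $h\in\cH$. They are generated by relations involving a single simple reflection. For the symmetric group, this is a form of a theorem of J\o rgensen, Proskurin and Samo\u{\i}lenko \cite{JPS}.

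In Section \ref{sec-det} we invert the matrix $(T_{u^{-1}v})_{u,v\in\oO}$ and we compute its determinant, for arbitrary square matrices $T_s$ satisfying the braid relations. The determinant is a product over the cosets of finite standard parabolic subgroups which are contained in $\oO$. For scalars, this formula is due to Zagier \cite{Za} and Varchenko \cite{Va}, and it was extended to convex sets of chambers in \cite{AM,HW}. For the full symmetric group, see also the factorisations in \cite{DKKT}.

\head{6.} The last section contains three illustrations: triangle groups, Hecke algebras, and a converse to the truncation procedure.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Preliminaries on Coxeter groups and braid families}

\subsection{Coxeter groups}

Let $(W,S)$ be a Coxeter system with length function $\ell$, and let $m_{ss'}$ be the order of $ss'$. The conjugates of the elements of $S$ are the reflections. We recall some standard facts, for which we refer to \cite[Chapters 1--3]{BB}.

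\head{Inversions.} For $w\in W$, let $N(w)$ be the set of reflections $\tau$ such that $\ell(\tau w)<\ell(w)$. If $w=s_1\cdots s_k$ is reduced, then $N(w)$ consists of the $k$ distinct elements
\begin{equation}\label{inv}
(s_1\cdots s_{i-1})\,s_i\,(s_1\cdots s_{i-1})^{-1}\,,\qquad i=1,\dots,k\,.
\end{equation}
With $\triangle$ denoting the symmetric difference, we have
\begin{equation}\label{cocycle}
N(u)\,\triangle\,N(uw)=u\,N(w)\,u^{-1}\qquad\text{for $u,w\in W$.}
\end{equation}
In particular, the map $u\mapsto N(u)$ is injective. We set $\Des(w):=N(w)\cap S$.

\head{Parabolic subgroups.} For $J\subseteq S$, let $W_J$ be the subgroup generated by $J$. If $I\subseteq J$, every $w\in W_J$ is written in a unique way as
\begin{equation}\label{parab}
w=w'w''\qquad\text{with $w'\in W_I$, $w''\in W_J$ and $\Des(w'')\cap I=\emptyset$,}
\end{equation}
and then $\ell(w)=\ell(w')+\ell(w'')$.

The subset $J$ is called \emph{spherical} if $W_J$ is finite. There exists $w\in W_J$ with $\Des(w)=J$ if and only if $J$ is spherical. This element is then unique: it is the longest element $w_J$ of $W_J$. It is an involution, conjugation by it permutes $J$, and $N(w_J)$ is the set of all reflections of $W_J$. Moreover,
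\begin{equation}\label{longest}
\ell(w_J)=\ell(w)+\ell(w^{-1}w_J)\qquad\text{for all $w\in W_J$.}
\end{equation}

\subsection{Braid families and complete positivity}\label{subsec-cp}

Let $\cH$ be a complex Hilbert space.

\begin{definition}
A \emph{braid family} on $\cH$ is a family $T=(T_s)_{s\in S}$ of bounded operators such that
\[\underbrace{T_sT_{s'}T_s\cdots}_{m_{ss'}\ \text{factors}}=\underbrace{T_{s'}T_sT_{s'}\cdots}_{m_{ss'}\ \text{factors}}\qquad\text{whenever $s\neq s'$ and $m_{ss'}<\infty$.}\]
\end{definition}

By Matsumoto's theorem, the product $T_w:=T_{s_1}\cdots T_{s_k}$ does not depend on the reduced expression $w=s_1\cdots s_k$. We have $T_1=1$, and $T_{uv}=T_uT_v$ if $\ell(uv)=\ell(u)+\ell(v)$. If the $T_s$ are self-adjoint, then $T_w^*=T_{w^{-1}}$.

\begin{lemma}\label{lem-central}
If $J$ is spherical, then $T_{w_J}^2$ commutes with $T_s$ for all $s\in J$.
\end{lemma}
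\begin{proof}
Set $s':=w_Jsw_J\in J$ and $y:=w_Js$. Then $w_J=ys=s'y$ and $\ell(y)=\ell(w_J)-1$. Hence $T_{w_J}T_s=T_{s'}T_yT_s=T_{s'}T_{w_J}$. The same holds with $s$ and $s'$ exchanged, and the lemma follows.
\end{proof}

\head{Dilations.} We say that $T$ is \emph{completely positive} if (\ref{cp}) holds. We recall Naimark's construction \cite[Chapter 4]{Pa}. If $T$ is completely positive, the formula
\[\langle v\otimes h,\,u\otimes h'\rangle:=\langle T_{u^{-1}v}\,h,h'\rangle\]
defines a positive semi-definite form on $\C W\otimes\cH$, invariant under left translations. Dividing by its radical and completing, we get a Hilbert space $\cK$ with a unitary representation $U$ of $W$. The space $\cK$ contains $\cH=1\otimes\cH$, the vectors $U_wh$ span a dense subspace, and
\begin{equation}\label{dil}
T_w\,h=\pr(U_w\,h)\qquad\text{for $w\in W$ and $h\in\cH$,}
\end{equation}
where $\pr$ is the orthogonal projection onto $\cH$. We call $U$ the \emph{dilation} of $T$.

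\begin{remark}\label{rem-nec}
Each $U_s$ is a unitary involution. So, by (\ref{dil}), a completely positive braid family consists of self-adjoint contractions.\hfill$\triangle$
\end{remark}

A finite subset of $W$ lies in $W_J$ for some finite $J\subseteq S$, and the length function of $W_J$ is the restriction of $\ell$. It is therefore enough to prove (\ref{cp}) for $S$ finite. \emph{From now on $S$ is finite, except in Theorem \ref{thm-cp}(i).}

\section{Truncated action of the Coxeter group}\label{sec-trunc}

In this section, we fix a finite set $\Sigma$ of reflections.

\subsection{Truncated operators and truncated orbits}

The following definition is modelled on \cite[Section 4]{PdA}.

\begin{definition}
Let $\bze$ be a symbol. For $s\in S$, the \emph{truncated operator} $\ovr_s$ on $W\cup\{\bze\}$ is given by $\ovr_s(\bze):=\bze$ and
\[\ovr_s(u):=\begin{cases}us&\text{if $usu^{-1}\in\Sigma$,}\\ \bze&\text{otherwise.}\end{cases}\]
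The \emph{truncated orbit} $\oO=\oO_\Sigma$ is the set of elements of $W$ obtained from $1$ by repeated applications of the operators $\ovr_s$.
\end{definition}

\begin{proposition}\label{prop-trunc}
Let $u\in W$ and let $w=s_1\cdots s_k$ be a reduced expression. Then
\[\ovr_{s_k}\cdots\ovr_{s_1}(u)=\begin{cases}uw&\text{if $uN(w)u^{-1}\subseteq\Sigma$,}\\ \bze&\text{otherwise.}\end{cases}\]
In particular, the operators $\ovr_s$ satisfy the braid relations.
\end{proposition}
\begin{proof}
Set $u_i:=us_1\cdots s_i$. We have $\ovr_{s_i}(u_{i-1})=u_i$ if $u_{i-1}s_iu_{i-1}^{-1}\in\Sigma$, and $\ovr_{s_i}(u_{i-1})=\bze$ otherwise. By (\ref{inv}), these $k$ reflections are the elements of $uN(w)u^{-1}$. This proves the formula. The two sides of a braid relation are reduced expressions of the same element, which gives the last assertion.
\end{proof}

\begin{lemma}\label{lem-orbit}
\begin{enumerate}
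\item[(i)] We have $\oO=\{u\in W\ |\ N(u)\subseteq\Sigma\}$, and this set is finite.
\item[(ii)] Let $u\in\oO$ and let $w=s_1\cdots s_k$ be reduced. Then $uw\in\oO$ if and only if $uN(w)u^{-1}\subseteq\Sigma$. In this case, $us_1\cdots s_i\in\oO$ for all $i$.
\item[(iii)] Every finite subset of $W$ is contained in $\oO_\Sigma$ for some $\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $N(w)\subseteq\Sigma$, then $w\in\oO$ by Proposition \ref{prop-trunc} with $u=1$. Conversely, $N(u)$ and $N(us)$ differ only by $usu^{-1}$, so a step which does not give $\bze$ preserves the condition $N(u)\subseteq\Sigma$. The set is finite because $N$ is injective.

(ii) As $N(u)\subseteq\Sigma$, the equivalence follows from (i) and (\ref{cocycle}). The last assertion follows from Proposition \ref{prop-trunc}.

(iii) Take for $\Sigma$ the union of the sets $N(u)$, for $u$ in the given subset.
\end{proof}

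\subsection{Truncation of a braid family}

Let $T$ be a braid family on $\cH$. We denote by $\cH^{\oO}$ the Hilbert space of functions $f:\oO\to\cH$, and we regard an operator on $\cH^\oO$ as a matrix of blocks indexed by $\oO\times\oO$.

We allow a weight on each wall. Let $x=(x_\tau)_{\tau\in\Sigma}$ be complex numbers, and for $u,v\in\oO$ set
\[x(u,v):=\prod_{\tau\in N(u)\triangle N(v)}x_\tau\ .\]
We write $x\equiv t$ when all the weights are equal to $t$. In this case $x(u,v)=t^{\ell(u^{-1}v)}$.

\begin{definition}
For $s\in S$, the operator $L_s$ on $\cH^\oO$ is given by
\[(L_sf)(u):=\begin{cases}x_{usu^{-1}}\,T_s\,f(us)&\text{if $\ovr_s(u)\neq\bze$,}\\ 0&\text{otherwise.}\end{cases}\]
\end{definition}

\begin{proposition}\label{prop-L}
The operators $L_s$ form a braid family, and for $w\in W$ and $u\in\oO$ we have
\begin{equation}\label{Lw}
(L_wf)(u)=\begin{cases}x(u,uw)\,T_w\,f(uw)&\text{if $uw\in\oO$,}\\ 0&\text{otherwise.}\end{cases}
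\end{equation}
In particular, $L_w=0$ for all but finitely many $w$. If $x\equiv t\in[0,1]$, then $\|L_s\|\leq\|T_s\|$, and $L_s$ is self-adjoint whenever $T_s$ is.
\end{proposition}
\begin{proof}
Let $w=s_1\cdots s_k$ be reduced, and compute $(L_{s_1}\cdots L_{s_k}f)(u)$ by applying the definition $k$ times. If $uw\notin\oO$, one of the steps gives $\bze$ and the result is $0$. If $uw\in\oO$, then by Lemma \ref{lem-orbit}(ii) and Proposition \ref{prop-trunc} no step gives $\bze$. The result is then $T_wf(uw)$ times the product of the $x_\tau$ over $\tau\in uN(w)u^{-1}$, and this product is $x(u,uw)$ by (\ref{cocycle}). So we obtain the right hand side of (\ref{Lw}), which depends only on $w$. This proves the braid relations and (\ref{Lw}). We have $L_w=0$ outside the finite set $\oO^{-1}\oO$.

Finally, if $x\equiv t$, then $L_s$ is the direct sum of zero blocks and of one block $\left(\begin{smallmatrix}0&tT_s\\ tT_s&0\end{smallmatrix}\right)$ for each pair $\{u,us\}\subseteq\oO$. The last assertion follows.
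\end{proof}

\section{Poincar\'e sums and complete positivity}\label{sec-pos}

\subsection{Poincar\'e sums of a truncated family}

We keep the notation of the preceding section. For $I\subseteq J\subseteq S$, we set
\[P_J:=\sum_{w\in W_J}L_w\,,\qquad D_{I,J}:=\sum_{\substack{w\in W_J\\ \Des(w)\cap I=\emptyset}}L_w\,,\qquad
\Theta_J:=\begin{cases}L_{w_J}&\text{if $J$ is spherical,}\\ 0&\text{otherwise.}\end{cases}\]
These are finite sums, by Proposition \ref{prop-L}. We have $P_\emptyset=1$ and $D_{J,J}=1$. We write $P:=P_S$.

By (\ref{Lw}), the block of $P_J$ in position $(u,v)$ is $x(u,v)\,T_{u^{-1}v}$ if $u^{-1}v\in W_J$, and is $0$ otherwise. In particular,
\begin{equation}\label{gram}
\langle Pf,f\rangle=\sum_{u,v\in\oO}\langle T_{u^{-1}v}\,f(v),f(u)\rangle\qquad\text{if $x\equiv1$.}
\end{equation}

The next lemma is the operator form, used in \cite{BS}, of the identities of Solomon and Steinberg for Poincar\'e series \cite{So,St}.

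\begin{lemma}\label{lem-ES}
For $I\subseteq J\subseteq S$, we have
\begin{equation}\label{ES}
P_J=P_I\,D_{I,J}\qquad\text{and}\qquad\sum_{I\subseteq J}(-1)^{|I|}D_{I,J}=\Theta_J\ .
\end{equation}
Consequently, if $P_I$ is invertible for all $I\subsetneq J$, then
\begin{equation}\label{rec}
\Bigl(\,\sum_{I\subsetneq J}(-1)^{|I|}P_I^{-1}\Bigr)P_J=\Theta_J-(-1)^{|J|}\ .
\end{equation}
\end{lemma}
\begin{proof}
The first identity follows from (\ref{parab}), since $L$ is a braid family. In the second one, the coefficient of $L_w$, for $w\in W_J$, is the sum of $(-1)^{|I|}$ over the subsets $I$ of $J\setminus\Des(w)$. This is $1$ if $\Des(w)=J$ and $0$ otherwise. For (\ref{rec}), substitute $D_{I,J}=P_I^{-1}P_J$ for $I\subsetneq J$, and $D_{J,J}=1$.
\end{proof}

\subsection{Invertibility and positivity}

For $J\subseteq S$, let $d(J)$ be the largest cardinality of a spherical subset of $J$. Define integers $a_n$ by
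\[a_0:=1\qquad\text{and}\qquad a_n:=\sum_{k=0}^{n-1}\binom nk a_k\quad\text{for $n\geq1$.}\]

\begin{proposition}\label{prop-inv}
Assume that the $T_s$ are self-adjoint, with $\|T_s\|\leq r<1$, and let $x\equiv t\in[0,1]$. For every $J\subseteq S$, the operator $P_J$ is invertible and
\[\|P_J^{-1}\|\leq a_{|J|}\,(1-r)^{-d(J)}\ .\]
\end{proposition}
\begin{proof}
We use induction on $|J|$, the case $J=\emptyset$ being trivial. Let $J\neq\emptyset$ and set $A:=\Theta_J-(-1)^{|J|}$. If $J$ is not spherical, then $A=\pm1$. If $J$ is spherical, then $\|\Theta_J\|\leq r$, so that $A$ is invertible and $\|A^{-1}\|\leq(1-r)^{-1}$.

In both cases, (\ref{rec}) shows that $P_J$ has a left inverse. Now $P_J$ is self-adjoint, because $L_w^*=L_{w^{-1}}$. So $P_J$ is invertible, and
\[\|P_J^{-1}\|\leq\|A^{-1}\|\sum_{I\subsetneq J}a_{|I|}\,(1-r)^{-d(I)}\ .\]
For $I\subsetneq J$ we have $d(I)\leq d(J)$, and $d(I)\leq d(J)-1$ if $J$ is spherical. Since $\sum_{I\subsetneq J}a_{|I|}=a_{|J|}$, the bound follows.
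\end{proof}

\begin{theorem}\label{thm-cp}
Let $(W,S)$ be any Coxeter system and let $T$ be a braid family on a Hilbert space $\cH$.
\begin{enumerate}
\item[(i)] The family $T$ is completely positive if and only if every $T_s$ is a self-adjoint contraction.
\item[(ii)] Assume that $S$ is finite and that the $T_s$ are self-adjoint, with $\|T_s\|\leq r<1$. Then, for every finitely supported family $(h_u)_{u\in W}$ in $\cH$,
\[\sum_{u,v\in W}\langle T_{u^{-1}v}\,h_v,h_u\rangle\ \geq\ \frac{(1-r)^{d(S)}}{a_{|S|}}\,\sum_{u\in W}\|h_u\|^2\ .\]
\end{enumerate}
\end{theorem}
\begin{proof}
We begin with (ii). By Lemma \ref{lem-orbit}(iii), we can choose $\Sigma$ such that $\oO$ contains the support of $(h_u)$. For $t\in[0,1]$, let $P(t)$ be the operator $P$ with weights $x\equiv t$. It is self-adjoint and polynomial in $t$, so the minimum $\mu(t)$ of its spectrum is a continuous function of $t$.

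We have $\mu(0)=1$ since $P(0)=1$, and $\mu(t)\neq0$ for all $t\in[0,1]$ by Proposition \ref{prop-inv}. Therefore $\mu(1)>0$. It follows that $\mu(1)=\|P(1)^{-1}\|^{-1}$, and we conclude with Proposition \ref{prop-inv} and (\ref{gram}).

In (i), the condition is necessary by Remark \ref{rem-nec}. For the converse, we may assume that $S$ is finite, as explained in Section \ref{subsec-cp}. The braid relations are homogeneous, so $(rT_s)_{s\in S}$ is a braid family for $0\leq r<1$. By (ii),
\[\sum_{u,v\in W}r^{\ell(u^{-1}v)}\langle T_{u^{-1}v}\,h_v,h_u\rangle\geq0\ .\]
This is a finite sum, and we let $r$ tend to $1$.
\end{proof}

\section{The unitary dilation}\label{sec-dil}

In this section, $T$ is a braid family of self-adjoint contractions and $x\equiv1$. By Theorem \ref{thm-cp}, $T$ has a dilation $U$ on a Hilbert space $\cK$.

\subsection{First properties}

\begin{corollary}
\begin{enumerate}
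\item[(i)] For any finitely supported family of complex $k\times k$ matrices $(b_w)_{w\in W}$, the norm of $\sum_wb_w\otimes T_w$ is at most the norm of $\sum_wb_w\otimes w$ in $M_k(C^*(W))$, where $C^*(W)$ is the full group $C^*$-algebra.
\item[(ii)] If $\|T_s\|<1$ for all $s$, then $U$ contains the regular representation on $\ell^2(W)\otimes\cH$ as a subrepresentation.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) By (\ref{dil}), the operator $\sum_wb_w\otimes T_w$ is a compression of $\sum_wb_w\otimes U_w$.

(ii) Theorem \ref{thm-cp}(ii) says that $\|\sum_uU_uh_u\|^2\geq c\sum_u\|h_u\|^2$ with $c>0$. So the rule $U_uh\mapsto\delta_u\otimes h$ extends to a bounded intertwiner from $\cK$ to $\ell^2(W)\otimes\cH$, with dense range. The partial isometry in its polar decomposition maps a subrepresentation of $U$ unitarily onto $\ell^2(W)\otimes\cH$.
\end{proof}

\subsection{Relations in the dilation}

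If $T_s^2h=h$, then $\|T_sh\|=\|h\|=\|U_sh\|$, and (\ref{dil}) forces $U_sh=T_sh$. We show that these relations and their translates generate all the others.

\begin{proposition}\label{prop-ker}
For $J\subseteq S$, the kernel of $P_J$ is the closure of $\sum_{s\in J}\ker(1+L_s)$.
\end{proposition}
\begin{proof}
Denote this closure by $M_J$. We use induction on $|J|$. The statement is clear for $|J|\leq1$, since $P_{\{s\}}=1+L_s$. Let $|J|\geq2$.

Taking adjoints in (\ref{ES}) gives $P_J=D_{I,J}^*P_I$, so that $\ker P_I\subseteq\ker P_J$ for $I\subseteq J$. In particular, $M_J\subseteq\ker P_J$.

Set $A:=\Theta_J-(-1)^{|J|}$, a self-adjoint operator. By (\ref{ES}), we have $A=\sum_{I\subsetneq J}(-1)^{|I|}D_{I,J}$, and $D_{I,J}$ sends $\ker P_J$ into $\ker P_I$. By the induction hypothesis, it follows that
\[A(\ker P_J)\subseteq M_J\subseteq\ker P_J\ .\]
Let $f\in\ker P_J$ be orthogonal to $M_J$. We have to show that $f=0$. Since $A^2f\in M_J$, we have $\|Af\|^2=\langle A^2f,f\rangle=0$. If $J$ is not spherical, then $A=\pm1$ and we are done.

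Assume that $J$ is spherical, so that $L_{w_J}f=\pm f$. Let $s\in J$. As $w_J$ has a reduced expression ending with $s$, we get
\[\|f\|=\|L_{w_J}f\|\leq\|L_sf\|\leq\|f\|\ .\]
Since $1-L_s^2\geq0$, this gives $L_s^2f=f$. Hence $(1-L_s)f$ lies in $\ker(1+L_s)\subseteq M_J$, and $\langle(1-L_s)f,f\rangle=0$. Since $1-L_s\geq0$, we obtain $L_sf=f$. This holds for all $s\in J$, so $0=P_Jf=|W_J|\,f$.
\end{proof}

\begin{theorem}\label{thm-rel}
Let $\oO$ be a truncated orbit and let $h_u\in\cH$ for $u\in\oO$. We have $\sum_{u}U_uh_u=0$ if and only if $\sum_uu\otimes h_u$ lies in the closed linear span, in $\C\oO\otimes\cH=\cH^\oO$, of the elements
\begin{equation}\label{relations}
us\otimes h-u\otimes T_sh\,,\qquad\text{where $s\in S$, $u,us\in\oO$ and $T_s^2h=h$.}
\end{equation}
In particular, if $\cH$ is finite-dimensional, the $W$-module generated by $\cH$ in $\cK$ is the quotient of $\C W\otimes\cH$ by the submodule generated by the elements $s\otimes h-1\otimes T_sh$ with $T_s^2h=h$.
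\end{theorem}
\begin{proof}
Let $f\in\cH^\oO$ be given by $f(u)=h_u$. By (\ref{gram}), $\|\sum_uU_uh_u\|^2=\langle Pf,f\rangle$. As $P\geq0$, this vanishes if and only if $Pf=0$.

The equation $(1+L_s)f=0$ says that $f(u)=0$ if $us\notin\oO$, and that $f(u)=-T_sf(us)$ if $us\in\oO$. Its solutions are the sums of elements (\ref{relations}) for the given $s$. We conclude by Proposition \ref{prop-ker}. The last assertion follows from Lemma \ref{lem-orbit}(iii).
\end{proof}

\section{Inverse and determinant of the Gram matrix}\label{sec-det}

\subsection{The inverse}

If $P_I$ is invertible for all $I\subseteq J$, then (\ref{rec}) can be written as
\begin{equation}\label{alt}
\sum_{I\subseteq J}(-1)^{|I|}P_I^{-1}=\Theta_J\,P_J^{-1}\ .
\end{equation}

\begin{proposition}\label{prop-inverse}
Under the hypotheses of Proposition \ref{prop-inv}, we have
\[P^{-1}=\sum_{J\ \mathrm{spherical}}(-1)^{|J|}\,L_{w_J}\,P_J^{-1}\ .\]
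In particular, the block of $P^{-1}$ in position $(u,v)$ is zero unless $u^{-1}v\in W_J$ for some spherical $J$.
\end{proposition}
\begin{proof}
Multiply (\ref{alt}) by $(-1)^{|J|}$ and sum over $J\subseteq S$. On the left hand side, only the term $P_S^{-1}$ survives. The last assertion holds because $L_{w_J}$ and $P_J$ are block diagonal with respect to the cosets $uW_J$.
\end{proof}

\subsection{The determinant}

We now assume that $\cH$ is finite-dimensional. The braid family $T$ is arbitrary, and the weights $x_\tau$ are regarded as independent variables.

Let $J\neq\emptyset$ be spherical. Let $n_J$ be the number of reflections of $W_J$ which lie in no $W_I$ with $I\subsetneq J$. Since $W_I$ contains $\ell(w_I)$ reflections, inclusion--exclusion gives the first formula below, and the second one is a definition:
\begin{equation}\label{beta}
n_J=\sum_{I\subseteq J}(-1)^{|J|-|I|}\ell(w_I)\,,\qquad\qquad\beta_J:=\frac{|W_J|\;n_J}{2\,\ell(w_J)}\ .
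\end{equation}
For a coset $R=uW_J$ contained in $\oO$, we set $x_R:=x(u,uw_J)$. This is the product of the $x_\tau$ over the reflections $\tau$ of $uW_Ju^{-1}$, so it does not depend on the choice of $u\in R$.

\begin{theorem}\label{thm-det}
The numbers $\beta_J$ are non-negative integers, and
\[\det\bigl(x(u,v)\,T_{u^{-1}v}\bigr)_{u,v\in\oO}=\prod_{J}\ \prod_{R}\ \det\bigl(1-x_R^2\,T_{w_J}^2\bigr)^{\beta_J}\ ,\]
where $J$ runs over the non-empty spherical subsets of $S$, and $R$ runs over the cosets $uW_J$ contained in $\oO$.
\end{theorem}
\begin{proof}
Let $J\subseteq S$ and let $R$ be a coset $uW_J$ meeting $\oO$. The operators $L_s$, $s\in J$, preserve the space of functions supported on $R\cap\oO$, and we indicate by $|_R$ the restriction to this space. Set
\[\varphi_{J,R}:=\prod_{I\subseteq J}\det\bigl(P_I|_R\bigr)^{(-1)^{|J|-|I|}}\ .\]
This is a rational function of $x$, and each determinant in it equals $1$ at $x=0$. By M\"obius inversion, $\det P=\prod_{J,R}\varphi_{J,R}$. Clearly $\varphi_{\emptyset,R}=1$. We compute $\varphi_{J,R}$ for $J\neq\emptyset$ in three steps. As in the scalar case \cite{Va}, we first locate the possible factors and then count them.

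\textbf{1.} We claim that, if $\Theta_J|_R=0$ for all $x$ in a linear subspace $E$ of the space of weights, then $\varphi_{J,R}=1$ on $E$.

Let $x\in E$, take the weights $tx$ with $t$ small, and denote by a dot the derivative in $t$. All operators are restricted to $R$. The $P_I$ are invertible, and (\ref{alt}) gives
\[\sum_{I\subseteq J}(-1)^{|I|}\,\tr\bigl(P_I^{-1}\dot P_J\bigr)=0\ .\]
Now $P_I^{-1}$ is block diagonal with respect to the cosets of $W_I$, while the corresponding diagonal blocks of $P_J-P_I$ are zero. So $\tr(P_I^{-1}\dot P_J)=\tr(P_I^{-1}\dot P_I)$, which is the logarithmic derivative of $\det P_I$. Thus $\varphi_{J,R}(tx)$ is constant in $t$, and the claim follows.

Suppose that $R\not\subseteq\oO$. Then $\Theta_J|_R=0$ for all $x$. This is clear if $J$ is not spherical. If $J$ is spherical and $v,vw_J\in R\cap\oO$, then (\ref{longest}) and Lemma \ref{lem-orbit}(ii) give $R\subseteq\oO$, a contradiction. So $\varphi_{J,R}=1$ in this case.

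\textbf{2.} Suppose now that $R=uW_J\subseteq\oO$, so that $J$ is spherical. By Lemma \ref{lem-central}, the generalised eigenspaces of $T_{w_J}^2$ are stable under the $T_s$, $s\in J$. Both $\varphi_{J,R}$ and $\det(1-x_R^2T_{w_J}^2)$ are multiplicative under direct sums. So we may assume that $T_{w_J}^2$ has a single eigenvalue $\mu$.

Let $x$ be a zero of $\det(P_{J'}|_R)$ for some $J'\subseteq J$, and take $I\subseteq J'$ minimal such that $P_I|_R$ is singular at $x$. Then $I\neq\emptyset$, and (\ref{rec}) shows that $(\Theta_I^2-1)|_R$ is singular. By (\ref{Lw}), $\Theta_I^2|_R$ is block diagonal, with blocks $x_{R'}^2T_{w_I}^2$, where $R'\subseteq R$ is a coset of $W_I$. Hence $x$ is a zero of a polynomial $1-\nu\,x_{R'}$, where $\nu^2$ is a non-zero eigenvalue of $T_{w_I}^2$.

These polynomials are finite in number. They are irreducible, since $x_{R'}$ is a product of distinct variables. By the Nullstellensatz, $\varphi_{J,R}$ is a product of integer powers of them.

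Let $x_\tau$ be a variable occurring in $x_R$. On the hyperplane $x_\tau=0$ we have $\Theta_J|_R=0$, and so $\varphi_{J,R}=1$ there, by step \textbf{1}. By unique factorisation, each polynomial $1-\nu\,x_{R'}$ not involving $x_\tau$ has exponent $0$ in $\varphi_{J,R}$. This holds for every such $\tau$, and $x_{R'}$ has smaller degree than $x_R$ if $R'\neq R$. So only the factors $1-\nu\,x_R$ with $\nu^2=\mu$ remain. In particular, $\varphi_{J,R}=1$ if $\mu=0$, as required.

\textbf{3.} Let $\mu\neq0$. Consider the diagonal operator which multiplies $f(v)$ by $-1$ if $\tau\in N(v)$, and by $1$ otherwise. Conjugation by it replaces $x_\tau$ by $-x_\tau$ in each $L_s$. So $\varphi_{J,R}$ is even in $x_\tau$, and
\[\varphi_{J,R}=(1-\mu\,x_R^2)^m\qquad\text{for some integer $m$.}\]
To find $m$, take $x\equiv t$ and compare degrees in $t$. Since $T_{w_J}$ is invertible, so is $T_s$ for all $s\in J$. Thus $P_I|_R$ is a polynomial in $t$ of degree $\ell(w_I)$ with an invertible leading coefficient, and its determinant has degree $\ell(w_I)\,|W_J|\dim\cH$. By (\ref{beta}), we obtain
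\[2\,\ell(w_J)\,m=|W_J|\,n_J\dim\cH\,,\qquad\text{that is,}\qquad m=\beta_J\dim\cH\ .\]
The case $\cH=\C$, $T_s=1$, with $\oO\supseteq W_J$, shows that $\beta_J$ is an integer, and $\beta_J\geq0$ by definition. So $\varphi_{J,R}=\det(1-x_R^2T_{w_J}^2)^{\beta_J}$, which concludes the proof.
\end{proof}

\begin{example}
Let $\oO=W$ be the symmetric group $S_n$, with $T_s=1$ and $x\equiv q$. We have $n_J=0$ unless $J$ consists of consecutive generators, and then $n_J=1$. There are $n-k$ such subsets of cardinality $k$. For each of them, $\ell(w_J)=k(k+1)/2$, $\beta_J=(k-1)!$, and there are $n!/(k+1)!$ cosets. We recover Zagier's determinant \cite{Za}:
\[\prod_{k=1}^{n-1}\bigl(1-q^{k^2+k}\bigr)^{n!\,(n-k)/(k^2+k)}\ .\]
\hfill$\triangle$
\end{example}

\section{Examples}

\head{(a) Triangle groups.} Let $|S|=3$, with all $m_{ss'}$ finite and $W$ infinite. Then $d(S)=2$ and $a_3=13$, so the constant in Theorem \ref{thm-cp}(ii) is $(1-r)^2/13$. Formula (\ref{alt}) for $J=S$ reads
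\[P^{-1}=\sum_{\{s,s'\}}P_{\{s,s'\}}^{-1}-\sum_{s}P_{\{s\}}^{-1}+1\ .\]
We have $\beta_{\{s\}}=1$ and $\beta_{\{s,s'\}}=m_{ss'}-2$. For $x\equiv1$, the Gram determinant therefore has one factor $\det(1-T_s^2)$ for each edge $\{u,us\}$ of the Cayley graph lying in $\oO$. It also has one factor $\det\bigl(1-(T_sT_{s'})^{m_{ss'}}\bigr)^{m_{ss'}-2}$ for each polygon $uW_{\{s,s'\}}$ lying in $\oO$.

\head{(b) Hecke algebras.} Let $q>1$ be a real number, and let $g_s$, $s\in S$, be self-adjoint operators on $\cH$ satisfying the braid relations and $g_s^2=(q-q^{-1})g_s+1$. The regular representation of the Hecke algebra is an example, for every $W$. The spectrum of $T_s:=q^{-1}g_s$ is contained in $\{1,-q^{-2}\}$. By Theorem \ref{thm-cp}, the map
\[w\longmapsto q^{-\ell(w)}g_w\]
is completely positive on $W$. So every $*$-representation of the Hecke algebra on a Hilbert space is, after this normalisation, a compression of a unitary representation of the Coxeter group. By Theorem \ref{thm-rel}, the relations in the dilation are generated by $U_sh=h$ for $h\in\ker(g_s-q)$.

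\head{(c) Partial involutions.} Let $X$ be a set, and let $\rho_s$, $s\in S$, be maps from $X\cup\{\bze\}$ to itself which fix $\bze$ and satisfy the braid relations. Assume that $\rho_s(y)=z\neq\bze$ implies $\rho_s(z)=y$. The truncated operators of \cite{PdA} and of Section \ref{sec-trunc} are of this kind. Every such system is the truncation of a true action.

\begin{corollary}
There is a $W$-set $Y$ containing $X$ such that, for all $w\in W$ and $y\in X$, we have $\rho_w(y)=w\cdot y$ if $w\cdot y\in X$, and $\rho_w(y)=\bze$ otherwise.
\end{corollary}
\begin{proof}
On $\cH=\ell^2(X)$, set $T_s\delta_y:=\delta_{\rho_s(y)}$, with $\delta_{\bze}:=0$. This is a braid family of self-adjoint contractions. Let $U$ be its dilation, and let $Y$ be the set of unit vectors $U_w\delta_y$, for $w\in W$ and $y\in X$. It is stable under $W$ and contains $X$, identified with the vectors $\delta_y$. By (\ref{dil}), the projection of $U_w\delta_y$ onto $\cH$ is $\delta_{\rho_w(y)}$. If $\rho_w(y)\neq\bze$, this projection has norm $1$, so it equals $U_w\delta_y$. If $\rho_w(y)=\bze$, then $U_w\delta_y$ is orthogonal to $\cH$ and does not belong to $X$.
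\end{proof}

\end{document}
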